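\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ve}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\WW}{\mathbb W}
\newcommand{\Ez}{{_0\mathbb E}}
\newcommand{\Fz}{{_0\mathbb F}}
\newcommand{\sE}{{\sf E}}
\newcommand{\sM}{{\sf M}}
\newcommand{\sQ}{{\sf Q}}
\newcommand{\sV}{{\sf V}}
\newcommand{\cSM}{\mathcal{SM}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Rayleigh-Taylor Criterion for the Verigin Problem]
{An Energy Proof of the Rayleigh-Taylor Criterion for the Verigin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pr\"uss, Simonett and Wilke determined which flat equilibria of the Verigin
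problem in a capillary are stable under gravity, with and without phase
transition. A simpler proof of their theorem is given, in the same
$L_p$-setting. It rests on one Lyapunov function for the time-one map: the
squared distance to the equilibrium with the same masses, measured in the norm
of the state manifold, plus a large multiple of the available energy.
Stability, instability and exponential convergence all follow from it. The
required maximal regularity is proved as well, without localization at the
contact line.
\end{abstract}

\maketitle

\section{Introduction}

The Verigin problem describes two compressible fluids in a porous medium which
are separated by a sharp interface. When the heavier fluid is on top, gravity
competes with surface tension. This competition has been analyzed for the
Muskat problem in \cite{EsMa11} and for viscous flows in \cite{GuTi10,Wi13},
among many other papers. For the Verigin problem without gravity, a dynamical
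theory is due to Pr\"uss and Simonett \cite{PrSi18}. Pr\"uss, Simonett and
Wilke \cite{PSW} added gravity and boundary contact and found the stability
threshold for flat interfaces. The purpose of this paper is to give a simpler
proof of their main result, \cite[Theorem 4.2]{PSW}.

We recall the model. The capillary is
$\Omega=G\times(-\underline h,\overline h)$, where $G\subset\RR^{d-1}$,
$d\ge2$, is a bounded $C^4$-domain. The graph $\Gamma$ of $y=h(t,x)$ separates
phase 1 (below) from phase 2 (above), and $\jump f=f_2-f_1$ is the jump across
it. Each phase has a constant permeability $k>0$ and a free energy
$\psi\in C^3(0,\infty)$. The pressure and the chemical potential are
$$ {\sf p}(\varrho)=\varrho^2\psi'(\varrho),\qquad
\varphi(\varrho)=\psi(\varrho)+\varrho\psi'(\varrho),$$
and $\psi',\varphi'>0$ is assumed. With constants $\gamma,\sigma>0$ for gravity
and surface tension, and with $\nu$ the outer normal of $\Omega$ or $G$, the
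equations are
\begin{equation}\label{model}
\begin{aligned}
\partial_t\varrho+\dv(\varrho u)=0,\quad
u&=-k(\nabla{\sf p}+\gamma\varrho\,{\sf e}_d)&&\text{in }\Omega\setminus\Gamma,\\
u\cdot\nu&=0&&\text{on }\partial\Omega\setminus\partial\Gamma,\\
\jump{{\sf p}}&=\sigma H(h)&&\text{on }\Gamma,\\
\partial_\nu h&=0&&\text{on }\partial G.
\end{aligned}
\end{equation}
Here $H(h)=\dv_x\big(\nabla_xh/\sqrt{1+|\nabla_xh|^2}\big)$. With
$N=(-\nabla_xh,1)$, the system is closed in one of two ways.

\smallskip\noindent
{\bf (i) No phase transition.} $\partial_th=u\cdot N$ on both sides of $\Gamma$.

\noindent
{\bf (ii) With phase transition.}
$\jump{\varrho(\partial_th-u\cdot N)}=0$ and $\jump{\varphi(\varrho)}=0$ on
$\Gamma$.

\smallskip
A {\em flat equilibrium} is a solution with $u=0$ and constant $h$. We fix one,
call it $e_*$, shift $y$ so that its interface is $\Sigma=G\times\{0\}$, and
denote its density by $\varrho_*(y)$. Let $0=\mu_0<\mu_1\le\mu_2\le\dots$ be the
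eigenvalues of $-\Delta_N$, where $\Delta_N$ is the Neumann Laplacian on $G$,
and put
$$\mu_*=\gamma\jump{\varrho_*}/\sigma,\qquad
\delta_*=\jump{\varrho_*}\big(\varrho_*(\overline h)-\varrho_*(-\underline h)\big).$$
Throughout the paper we assume
\begin{equation}\tag{ND}
\mu_*\notin\{\mu_1,\mu_2,\dots\},\qquad
\text{and }\delta_*\ne0\text{ in case {\bf (ii)}}.
\end{equation}
The stability condition is
\begin{equation}\tag{S}
\mu_*<\mu_1,\qquad\text{and }\delta_*>0\text{ in case {\bf (ii)}}.
\end{equation}
Theorem \ref{main} states that $e_*$ is stable if (S) holds and unstable
otherwise, and that every solution which stays near $e_*$ converges
exponentially to a flat equilibrium. This contains \cite[Theorem 4.2]{PSW},
where $\mu_*\neq0$ is assumed in addition.

The proof in \cite{PSW}, the only one known to us, has three parts. Maximal
regularity is obtained by localization and reflection at the contact line. The
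spectrum of the linearization is then analyzed. Finally, the state manifold is
parameterized, and the generalized principle of linearized stability
\cite{PSZ09} is adapted to nonlinear boundary conditions along the lines of
\cite[Chapter 11]{PrSi16}. (See \cite{MaWa26} for a recent version of this
principle.)

We use no principle of linearized stability, no spectral projections and no
chart of the state manifold. Let $e$ be the flat equilibrium with the same
masses as a state $z$, and let $\sE$ be the available energy. A compactness
argument on the time interval $(0,1)$ shows that
$$\sV(z)=|z-e|^2+c_*\big(\sE(z)-\sE(e)\big)$$
drops by at least $\frac12|z-e|^2$ in unit time if $c_*$ is large. All three
assertions follow from this in a few lines. The linear theory is needed only at
$e_*$ and for zero initial data. There the interface equations can be solved by
one formula, in which the contact line enters only through $\Delta_N$.

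The energy, its second variation and the eigenvalue identity \eqref{evid} are
taken from \cite{PrSi18,PSW}, but no result of these papers is used without
proof. Combining dissipation with parabolic smoothing goes back at least to
Simon \cite{Si83}; for energy methods for interfaces see
\cite{AFJM19,GaGo21,HaGu10}. The boundary symbol in Section 3 is known from
\cite{PrSi16,PrSi18}, and its inversion by functional calculus follows
\cite{EPS03}. The idea of replacing localization on a cylinder by functional
calculus appears in \cite{NaSa12}. Our construction of a growing mode is a
scalar version of the one in \cite{PSW}; compare also \cite{GuTi10}.

\subsection{Notations}
We fix $p>d+2$ and set $r=1/2-1/2p$ and $J=(0,1)$. Further,
$I_1=(-\underline h,0)$, $I_2=(0,\overline h)$, $\Omega_j=G\times I_j$, and
$\varrho_1=\varrho_*(0-)$, $\varrho_2=\varrho_*(0+)$. For a sectorial operator
$A$ in a Banach space $E$ we write $D_A(s,p)=(E,{\sf D}(A))_{s,p}$. A left
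subscript $0$ on a space means that all existing traces at $t=0$ vanish. A
linear operator is {\em causal} if, for each $t$, it preserves the property of
vanishing on $(0,t)$.

The two cases are treated together. A function $\eta$ on the two phases is
{\em admissible} if we are in case {\bf (i)}, or if $\jump\eta=0$. The
admissible functions which are constant in each phase form a space $\KK$ of
dimension 2 or 1, respectively. For one-sided traces $f_1,f_2$ we put
$\Pi f=(f_1,f_2)$ in case {\bf (i)} and $\Pi f=\jump f$ in case {\bf (ii)}.
Thus $\Pi f=0$ if and only if $\jump{f\eta}=0$ for all admissible $\eta$.

\section{Available Energy and Equilibria}

\noindent{\bf (a) Energy Dissipation.}
Since ${\sf p}'=\varrho\varphi'$, we have $u=-k\varrho\nabla w$ with
$$w=\varphi(\varrho)+\gamma y.$$
At $e_*$ the function $w$ belongs to $\KK$. Subtracting it from $\psi$ does not
change the problem, so we may assume $w=0$ at $e_*$. In each phase let
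$P={\sf p}\circ\varphi^{-1}$. Then $P'=\varphi^{-1}$, so $P\in C^3$ and
$P',P''>0$. The problem is now to find $h$ and an admissible $w$ such that, with
$\varrho=P'(w-\gamma y)$,
\begin{equation}\label{wsys}
\begin{aligned}
\partial_t\varrho-\dv(k\varrho^2\nabla w)&=0&&\text{in }\Omega\setminus\Gamma,\\
\jump{P(w-\gamma h)}-\sigma H(h)&=0&&\text{on }\Gamma,\\
\Pi(\varrho\,\partial_th+k\varrho^2N\cdot\nabla w)&=0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
and $\partial_\nu w=0$, $\partial_\nu h=0$. Testing with an admissible $\eta$
gives
\begin{equation}\label{weak}
\int_\Omega\eta\,\partial_t\varrho-\int_G\jump{\eta\varrho}\partial_th
=-\int_\Omega k\varrho^2\nabla w\cdot\nabla\eta .
\end{equation}
Let $\sM$ be the pair $(\sM_1,\sM_2)$ of the masses of the phases in case
{\bf (i)}, and their sum in case {\bf (ii)}. The available energy has the
density $\varrho\psi+\gamma\varrho y=w\varrho-{\sf p}$, so it equals
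$$\sE=\int_\Omega(w\varrho-{\sf p})+\sigma\int_G\sqrt{1+|\nabla_xh|^2}.$$
Note that $\partial_t(w\varrho-{\sf p})=w\,\partial_t\varrho$. The transport
theorem, the relation $\jump{{\sf p}}=\sigma H(h)$, and \eqref{weak} with
$\eta\in\KK$ and $\eta=w$ therefore yield
\begin{equation}\label{diss}
\frac d{dt}\sM=0,\qquad \frac d{dt}\sE=-\int_\Omega k\varrho^2|\nabla w|^2 .
\end{equation}

\medskip\noindent{\bf (b) Equilibria.}
Fix $\chi\in C_c^\infty(-\underline h,\overline h)$ with $\chi=1$ near $0$. For
small $h$ we describe a configuration by $z=(v,h)$, where
$$v=w\circ\theta\ \text{ on }\Omega\setminus\Sigma,\qquad
\theta(x,y)=(x,y+\chi(y)h(x)).$$
Then $e_*=0$, and the nearby flat equilibria are the constants
$(a,b)\in\KK\times\RR$ with $\jump{P(a-\gamma b)}=0$. We abbreviate
$$\xi=v-\gamma(y+\chi h),\qquad m(y)=P''(-\gamma y),\qquad
\kappa(y)=k\varrho_*(y)^2 .$$
The mass $\sM_j(z)=\int_{\Omega_j}P'(\xi)(1+\chi'h)$ is a $C^1$-function of $z$
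in the norm $|z|_0=\sup|v|+|h|_{C^1}$. As $\varrho_*'=-\gamma m$, its derivative
at $0$ is
$$\sM_j'z=\int_{\Omega_j}\big(mv+(\varrho_*\chi)'h\big)
=\int_{\Omega_j}mv-(-1)^j\varrho_j\int_Gh .$$
Define $\alpha\in\KK$ and $\delta\in\RR$ by
$$\int m\alpha a\,dy=\jump{\varrho_*a}\quad\text{for all }a\in\KK,\qquad
\delta=\jump{\varrho_*\alpha}-\gamma\jump{\varrho_*}.$$
If ${\sf h}$ is the mean of $h$, then
\begin{equation}\label{kerM}
\sM'z=0\quad\Longleftrightarrow\quad
v-{\sf h}\alpha\perp\KK\ \text{ in }L_2(\Omega,m\,dx\,dy).
\end{equation}
The numbers $c_j=\int_{I_j}m\,dy$ satisfy
$\gamma c_1=\varrho_*(-\underline h)-\varrho_1$ and
$\gamma c_2=\varrho_2-\varrho_*(\overline h)<\varrho_2$. Hence
$$\delta=\frac{\varrho_1^2}{c_1}+\frac{\varrho_2^2}{c_2}-\gamma\jump{\varrho_*}>0
\quad\text{resp.}\quad
\delta=\frac{\jump{\varrho_*}^2}{c_1+c_2}-\gamma\jump{\varrho_*}
=\frac{\delta_*}{c_1+c_2}$$
in the two cases. So (ND) implies $\delta\ne0$, and (S) says that $\mu_*<\mu_1$
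and $\delta>0$.

\begin{lem}\label{nondeg}
Let $v\in\KK$ and $h\in{\sf D}(\Delta_N)$ satisfy $\sM'(v,h)=0$ and
\begin{equation}\label{LY}
\jump{\varrho_*v}-\gamma\jump{\varrho_*}h-\sigma\Delta_xh=0 .
\end{equation}
Then $(v,h)=0$.
\end{lem}

\begin{proof}
By \eqref{kerM}, $v={\sf h}\alpha$. The mean of \eqref{LY} gives
$\delta{\sf h}=0$, so ${\sf h}=0$ and $v=0$. Now $-\Delta_Nh=\mu_*h$, and $h=0$
by (ND).
\end{proof}

In particular, the inverse function theorem applies at $0$ to the map
$$\KK\times\RR\ni(a,b)\mapsto\big(\sM(a,b),\jump{P(a-\gamma b)}\big).$$
So for every small $z$ there is a unique small flat equilibrium $e(z)$ with
\begin{equation}\label{ez}
\sM(e(z))=\sM(z),\qquad\text{and}\quad |e(z)|_0\le C|\sM(z)-\sM(0)|.
\end{equation}

\medskip\noindent{\bf (c) The Energy near Equilibrium.}
The second variation of the energy is
$$\sQ(v,h)=\int_\Omega m|v|^2+\sigma\int_G\big(|\nabla_xh|^2-\mu_*|h|^2\big).$$

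\begin{thm}\label{taylor}
Let $\zeta=z-e(z)$. As $|z|_0\to0$,
\begin{equation}\label{expand}
\sE(z)-\sE(e(z))=\tfrac12\sQ(\zeta)+o(1)|\zeta|_0^2 .
\end{equation}
If {\rm (S)} holds, then $\sQ\ge0$ on ${\sf N}(\sM')$, and
$\sE(z)-\sE(e(z))\ge-o(1)|\zeta|_0^2$.
\end{thm}

\begin{proof}
Let $e(z)=(a,b)$. The integral $\int_\Omega a\varrho$ has the same value at $z$
and at $e(z)$. Subtracting it from both energies, we find
\begin{align*}
\sE(z)-\sE(e(z))
&=\int_\Omega\big(P(a-\gamma y)-P(w-\gamma y)-P'(w-\gamma y)(a-w)\big)\\
&\quad+\int_G\int_b^{h}\jump{P(a-\gamma y)}\,dy\,dx
+\sigma\int_G\big(\sqrt{1+|\nabla_xh|^2}-1\big).
\end{align*}
After the substitution $\theta$, the first integrand is
$\frac12(m+o(1))(v-a)^2$. The second one,
$P_2(a_2-\gamma y)-P_1(a_1-\gamma y)$, vanishes at $y=b$ and has the derivative
$-\gamma\jump{\varrho_*}+o(1)$. This proves \eqref{expand}. On ${\sf N}(\sM')$
we have by \eqref{kerM}
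$$\sQ(v,h)=\int_\Omega m|v-{\sf h}\alpha|^2+\delta|G||{\sf h}|^2
+\sigma\int_G\big(|\nabla_xh|^2-\mu_*|h-{\sf h}|^2\big),$$
which is nonnegative under (S). Finally, $\sM(z)=\sM(e(z))$ gives
$\sM'\zeta=o(1)|\zeta|_0$. As $\sM'$ has finite rank, $\zeta$ lies within
$o(1)|\zeta|_0$ of ${\sf N}(\sM')$, and the last claim follows.
\end{proof}

\section{Local Well-Posedness}

We work with the spaces of \cite{PSW},
\begin{align*}
\WW(U)&=H^1_p(J;L_p(U))\cap L_p(J;H^2_p(U)),\\
\EE_h&=W^{r+1}_p(J;L_p(G))\cap W^{r+1/2}_p(J;H^2_p(G))
\cap L_p(J;W^{4-1/p}_p(G)),\\
\FF_1&=W^{r+1/2}_p(J;L_p(G))\cap L_p(J;W^{2-1/p}_p(G)),\\
\FF_2&=W^{r}_p(J;L_p(G))\cap L_p(J;W^{1-1/p}_p(G)).
\end{align*}
Let $A=1-\Delta_N$ in $L_p(G)$. We also let $A$ act in $Y=L_p(J\times G)$,
together with $B=\partial_t$, ${\sf D}(B)={_0H}^1_p(J;L_p(G))$. The following
standard facts are used. None of them concerns free boundaries.

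\begin{itemize}
\item[(T1)] {\em Traces} \cite{DHP07,PrSi16}. We have
$\WW(\Omega_j)\hookrightarrow C(\bar J;W^{2-2/p}_p(\Omega_j))
\hookrightarrow C(\bar J;C^1(\bar\Omega_j))$. The traces of
$v\in\WW(\Omega_j)$ and of $\nabla v$ on $\Sigma$ lie in $\FF_1$ and $\FF_2$.
Moreover $\FF_2\hookrightarrow C(\bar J\times\bar G)$ and
$\FF_1\hookrightarrow C(\bar J;W^{2-3/p}_p(G))$, and the trace
$\FF_1\to W^{2-3/p}_p(G)$ at $t=0$ has a bounded right inverse. Both $\FF_1$
and $\FF_2$ are Banach algebras.

\item[(T2)] {\em The Neumann problem} \cite{DHP07}. Let $U$ be a bounded
$C^2$-domain, and let $\mathcal A$ be a real, uniformly elliptic second order
operator with leading coefficients in $C(\bar U)$ and bounded lower order
coefficients. For $f\in L_p(J\times U)$ and $v_0\in W^{2-2/p}_p(U)$ with
$\partial_\nu v_0=0$, the problem $\partial_tv+\mathcal Av=f$,
$\partial_\nu v=0$, $v(0)=v_0$ has a unique solution $v\in\WW(U)$, which
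depends boundedly on the data.

\item[(T3)] {\em Elliptic regularity} \cite[Section 2.5]{Gr85}. $A^{-1}$ maps
$W^s_p(G)$ into $W^{s+2}_p(G)$ for $0\le s\le2$.

\item[(T4)] {\em Functional calculus.} $A$ and $B$ have bounded
$H^\infty$-calculi of angles $0$ and $\pi/2$ \cite{DDHPV04,PrSi16}. The same
holds for $B-\lambda_0=e^{\lambda_0t}Be^{-\lambda_0t}$ in place of $B$. In an
$L_p$-space, two such operators with commuting resolvents have a bounded joint
calculus \cite{LLL98}. Thus $|F(B,A)|_{\mathcal B(Y)}\le C\sup|F|$ for bounded
holomorphic functions $F(\lambda,\mu)$ on
\begin{equation}\label{region}
|\arg(\lambda-\lambda_0)|<\pi/2+\epsilon,\qquad|\arg\mu|<\epsilon,
\qquad\epsilon=\pi/20 .
\end{equation}
These operators are causal, because the resolvents are.

\item[(T5)] {\em Interpolation} \cite{PrSi16,Tr78}. Let $-\mathcal C$ generate
an exponentially stable analytic semigroup in $E$. Fractional powers of
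$\mathcal C$ shift the scale $D_{\mathcal C}(s,p)$, and the scale of
$\mathcal C^{1/2}$ is the same one with $s$ doubled. If $1/p<s\le1$ and
$x\in D_{\mathcal C}(s-1/p,p)$, then $e^{-t\mathcal C}x\in W^s_p(\RR_+;E)$.
For $s\in\{r,r+1/2\}$ we have $D_B(s,p)={_0W}^s_p(J;L_p(G))$ and
$$Y^s:=D_{B+A}(s,p)=D_B(s,p)\cap L_p(J;D_A(s,p)).$$
Hence $Y^r=\Fz_2$ and
$Y^{r+1/2}\hookrightarrow\Fz_1\hookrightarrow Z:=D_B(r+1/2,p)$.
\end{itemize}

Statement (T2) carries over to $m\partial_t-\dv(\kappa\nabla)$ on a cylinder
$G\times I$, for any positive Lipschitz functions $m(y),\kappa(y)$, with the
Neumann condition on $\partial G\times I$ and a homogeneous Dirichlet or
Neumann condition at each end. Indeed, odd or even reflection at the ends makes
the problem periodic in $y$, and $G$ times a circle is diffeomorphic to a solid
of revolution in $\RR^d$, with the same normal derivative. By uniqueness, the
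solution has the symmetries of the data.

\subsection{The Problem on a Fixed Domain}
Let $\EE$ be the space of all
$z=(v,h)\in\WW(\Omega\setminus\Sigma)\times\EE_h$ such that
\begin{equation}\label{side}
v\text{ is admissible},\qquad\partial_\nu v=0\text{ on }\partial\Omega,\qquad
\partial_\nu h=0\text{ on }\partial G.
\end{equation}
These conditions are equivalent to the same conditions for $(w,h)$. The
{\em state} of $z$ at time $t$ is $z[t]=(v(t),h(t),\partial_th(t))$. Let $X$ be
the space of all
$$(v,h,\dot h)\in W^{2-2/p}_p(\Omega\setminus\Sigma)\times W^{4-3/p}_p(G)
\times D_A(1-3/p,p)$$
which satisfy \eqref{side}. The norm of $X$ is denoted by $|\cdot|$. It
dominates $|\cdot|_0$.

\begin{lem}\label{trace}
The map $z\mapsto z[\cdot]$ is bounded from $\EE$ to $C(\bar J;X)$, and
$z\mapsto\partial_th$ is bounded from $\EE$ to
$W^r_p(J;L_p(G))\cap L_p(J;H^1_p(G))\hookrightarrow\FF_2$. The map
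$z\mapsto z[0]$ has a bounded linear right inverse ${\rm ext}:X\to\EE$.
\end{lem}

\begin{proof}
By (T3), a function $h$ with values in ${\sf D}(A)$ satisfies
\begin{equation}\label{Eh}
h\in\EE_h\quad\Longleftrightarrow\quad
Ah\in\FF_1\ \text{ and }\ \partial_th\in W^r_p(J;L_p(G)).
\end{equation}
So (T1) and (T3) give the continuity of $v(t)$ and $h(t)$. Extend $h$ to
$t\in\RR$, and let $\sum_{n\ge0}g_n$ be the Littlewood-Paley decomposition of
$\partial_th$ in time. Then
$$|g_n|_{L_p(\RR\times G)}+2^{-n/2}|Ag_n|_{L_p(\RR\times G)}\le2^{-nr}b_n,
\qquad|(b_n)|_{\ell_p}\le C|h|_{\EE_h}.$$
As $r>1/4$, the series converges in $L_p(\RR;H^1_p(G))$. By Bernstein's
inequality, the same estimate holds in $L_\infty(\RR;L_p(G))$ with right-hand
side $C(2^{-n/2})^{1-3/p}b_n$. So the series converges uniformly in
$D_A(1-3/p,p)$, by the $J$-method of interpolation.

Now let $(v_0,h_0,\dot h_0)\in X$. Choose $f\in\FF_1$ with $f(0)=Ah_0$ by (T1),
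and put $h=h^1+h^2$, where
$$h^1=h_0+(B+A)^{-1}(f-f(0)),\qquad h^2=A^{-2}(1-e^{-tA^2})\dot h_0 .$$
The operator $B(B+A)^{-1}$ maps $Y$ to $Y$ and ${\sf D}(B)$ to ${\sf D}(B+A)$.
Hence
\begin{equation}\label{gain}
B(B+A)^{-1}\in\mathcal B(Z,Y^{r+1/2}).
\end{equation}
As $f-f(0)\in Z$, we get $\partial_th^1\in\Fz_1$ and
$Ah^1=f-\partial_th^1\in\FF_1$. Since $\dot h_0\in D_{A^2}(r-1/p,p)$, (T5) gives
$\partial_th^2\in W^r_p(J;L_p(G))$ and
$Ah^2\in W_p^{r+1/2}(J;L_p(G))\cap C(\bar J;{\sf D}(A))$. So $h\in\EE_h$ by
\eqref{Eh}, with $h(0)=h_0$ and $\partial_th(0)=\dot h_0$.

Extend $v_0|_{\Omega_j}$ to $\Omega$ by a higher order reflection and a cut-off
in $y$. Let $v^j\in\WW(\Omega)$ solve the heat equation with this initial value
and Neumann conditions. In case {\bf (i)} take $v=v^j$ on $\Omega_j$. In case
{\bf (ii)} take $v=v^1$ on $\Omega_1$ and $v=v^1+\tilde v$ on $\Omega_2$. Here
$\tilde v$ solves the heat equation with $\tilde v(0)=v_0-v^1(0)$, $\tilde v=0$
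on $\Sigma$, and Neumann conditions elsewhere.
\end{proof}

In particular $h\in C^1(\bar J\times\bar G)\cap C(\bar J;C^2(\bar G))$ and
$\partial_t\nabla_xh\in L_p$. Hence $w$ has the same Sobolev regularity in the
moving phases as $v$ in the fixed ones, and the derivation of \eqref{diss} is
valid for solutions in $\EE$.

Under $\theta$, each of the derivatives $\partial_i$ with respect to $t,x,y$
becomes
$$D_i=\partial_i-\frac{\partial_i(\chi h)}{1+\chi'h}\,\partial_y.$$
With $D=(D_x,D_y)$, problem \eqref{wsys} reads $\Phi(z)=0$, where $\Phi$ has
the components
\begin{align*}
\Phi_0(z)&=P''(\xi)D_tv-kP'(\xi)^2D\cdot Dv
-2kP'(\xi)P''(\xi)(Dv-\gamma{\sf e}_d)\cdot Dv,\\
\Phi_1(z)&=\jump{P(\xi)}-\sigma H(h),\\
\Phi_2(z)&=\Pi\big(P'(\xi)\partial_th+kP'(\xi)^2N\cdot Dv\big).
\end{align*}
We claim that $\Phi$ is of class $C^1$ from a neighborhood of $0\in\EE$ to
$$\FF=L_p(J\times\Omega)\times\FF_1\times\FF_2^{\dim\KK}.$$
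Indeed, $\Phi_0$ is affine in $\partial_tv$ and $\nabla^2v$. Its coefficients
are $C^1$-functions of $y$ and of
$v,\nabla v,h,\nabla_xh,\nabla_x^2h,\partial_th$, and $\EE$ controls the
sup-norms of these. By the chain rule and the same reasoning, $z\mapsto P(\xi)$
is $C^1$ into $\WW(\Omega_j)$ and $z\mapsto P'(\xi)$ is $C^1$ into
$H^1_p(J\times\Omega_j)$. Their traces lie in $\FF_1$ and in
$W^{1-1/p}_p(J\times G)\hookrightarrow\FF_2$. What remains are products in the
algebra $\FF_2$, and $H(h)$, which is a power series in
$\nabla_xh,\nabla_x^2h\in\FF_1$. This proves the claim. The derivative
$L=\Phi'(0)$ is
$$Lz=\Big(m\partial_tv-\dv(\kappa\nabla v),\ \
\jump{\varrho_*v}-\gamma\jump{\varrho_*}h-\sigma\Delta_xh,\ \
\Pi(\varrho_*\partial_th+\kappa\partial_yv)\Big).$$

\subsection{Maximal $L_p$-Regularity}

\begin{thm}\label{MR}
$L:\Ez\to\Fz$ is an isomorphism, and its inverse is causal.
\end{thm}

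\begin{proof}
{\bf Step 1.} We split off the traces of $v$. Let $m_j,\kappa_j$ be the
one-sided values of $m,\kappa$ at $y=0$, and put
$$\omega_j=\big((m_j/\kappa_j)B+A\big)^{1/2},\qquad n_j=\kappa_j\omega_j .$$
Operators and their symbols are denoted by the same letters. For $z\in\Ez$, the
restriction of $v$ to $\Omega_j$ lies in
$H^2_p(I_j;Y)\cap L_p(I_j;{\sf D}(B+A))$, so its trace $\phi_j$ on $\Sigma$ lies
in $Y^{r+1/2}$. Conversely, if $\phi_j\in Y^{r+1/2}$, then
$\omega_j\phi_j\in Y^r=D_{\omega_j}(1-1/p,p)$. By (T5), the function
$U_j=e^{-|y|\omega_j}\phi_j$ then lies in the same space as $v$. So we may
write
$$v=v^0+\chi U_j\ \text{ on }\Omega_j,\qquad v^0=0\text{ on }\Sigma,$$
and regard $(v^0,\phi,h)$ as the unknowns, with $\phi_1=\phi_2$ in case
{\bf (ii)}. Define $R$ and $L_0$ by
$$Rz=\big(m\partial_t-\dv(\kappa\nabla)\big)(\chi U_j)\ \text{ on }\Omega_j,
\qquad L_0=L-(R,0,0).$$

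\smallskip\noindent
{\bf Step 2.} We solve $L_0z=(f,g,q)\in\Fz$. By (T2), the first equation
determines $v^0$. Put $\tilde q=q-\Pi(\kappa\partial_yv^0)$, whose components
lie in $Y^r$. The third equation is equivalent to
\begin{equation}\label{phi}
\phi_j=(-1)^jn_j^{-1}(\varrho_jBh-\tilde q_j)\quad\text{resp.}\quad
\phi_j=(n_1+n_2)^{-1}(\jump{\varrho_*}Bh-\tilde q)
\end{equation}
in the two cases. The second equation then becomes $S(B,A)h=\tilde g$. Here
$\tilde g-g\in Y^{r+1/2}$ collects the terms with $\tilde q$, so that
$\tilde g\in Z$, and
$$S=\lambda T+\sigma\mu-\sigma-\gamma\jump{\varrho_*},\qquad
T=\frac{\varrho_1^2}{n_1}+\frac{\varrho_2^2}{n_2}\quad\text{resp.}\quad
T=\frac{\jump{\varrho_*}^2}{n_1+n_2}.$$
Let $\lambda_0\ge2$. On the region \eqref{region} we have
$\ell:=|\lambda|+|\mu|\ge\lambda_0/2\ge1$. The arguments of $n_j$ and $T$ are at
most $\pi/4+\epsilon/2$ in modulus, and $|n_j|\sim\ell^{1/2}$,
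$|T|\sim\ell^{-1/2}$. The angle between $\lambda T$ and $\mu$ is thus at most
$3\pi/4+5\epsilon/2<\pi$, and
$$|\lambda T+\sigma\mu|\ge c\big(|\lambda|\ell^{-1/2}+|\mu|\big)
\ge\tfrac c2\big(\ell^{1/2}+|\mu|\big),$$
with $c>0$ independent of $\lambda_0$. We fix $\lambda_0$ so large that
$|S|\ge\frac c4(\ell^{1/2}+|\mu|)$. Then $h=S^{-1}\tilde g$ is the only
possible solution, and it remains to check its regularity.

Bounded symbols act boundedly on $Y^s$ by interpolation. Since $\mu/S$ is
bounded, $Ah\in Y$. Since $(\lambda+\mu)/S=O(\ell^{1/2})$, \eqref{gain} gives
$$Bh=\big((B+A)S^{-1}\big)\,B(B+A)^{-1}\tilde g\in Y^r .$$
Now \eqref{phi} yields $\phi_j\in Y^{r+1/2}$, and therefore
$$\sigma Ah=g-\jump{\varrho_*\phi}+(\sigma+\gamma\jump{\varrho_*})h\in\Fz_1 .$$
By \eqref{Eh}, $z\in\Ez$. So $L_0$ is an isomorphism, and the formulas show that
$L_0^{-1}$ is causal.

\smallskip\noindent
{\bf Step 3.} We remove the error $R$. As
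$\Delta U_j=(m_j/\kappa_j)\partial_tU_j+U_j$, the function $Rz$ is the sum of
$\chi(m-\kappa m_j/\kappa_j)BU_j$ and of bounded multiples of $U_j$ and
$\omega_jU_j$. The first coefficient is $O(|y|)$. The symbols
$e^{-|y|\omega_j}$ and $|y|\omega_je^{-|y|\omega_j}$ are bounded uniformly in
$y$. Hence
$$\sup_y|Rz(\cdot,\cdot,y)|_{Y^r}\le C\max_j|\omega_j\phi_j|_{Y^r}
\le C|z|_\EE .$$
Since $Y^r\hookrightarrow C(\bar J;L_p(G))$, the causal operator
$Kf=RL_0^{-1}(f,0,0)$ satisfies
$$|Kf(t)|_{L_p(\Omega)}^p\le C\int_0^t|f(\tau)|^p_{L_p(\Omega)}\,d\tau .$$
So $|K^n|^p\le C^n/n!$ on $L_p(J\times\Omega)$, and $1+K$ has a causal inverse.
The equation $Lz=(f,g,q)$ is equivalent to $z=L_0^{-1}(\tilde f,g,q)$ with
$(1+K)\tilde f=f-RL_0^{-1}(0,g,q)$.
\end{proof}

Applying the theorem to $z-{\rm ext}\,z[0]$, we obtain
\begin{equation}\label{apriori}
|z|_\EE\le C\big(|Lz|_\FF+|z[0]|\big),\qquad z\in\EE .
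\end{equation}

\subsection{The State Manifold}
The values of $\Phi_1(z)$ and $\Phi_2(z)$ at time $t$ depend only on $z[t]$.
The {\em state manifold} $\cSM$ near $e_*$ is the set of small states in $X$
for which these values vanish, with the metric of $X$. Thus $\Phi(z)\in\Fz$ if
and only if $z[0]\in\cSM$.

This is the setting of \cite[Theorem 4.2]{PSW}. The passage from $v$ to the
pressure $P(\xi)$ is locally bi-Lipschitz in $X$ and in $\EE$, because
$P\in C^3$ and $P'>0$. On $\cSM$ the component $\dot h$ is determined by
$(v,h)$, and its regularity $2-6/p$ is part of the definition of the state
manifold used there. The space $D_A(1-3/p,p)$ equals $B^{2-6/p}_{pp}(G)$ for
$p<7$. For $p>7$ it is the closed subspace where $\partial_\nu\dot h=0$, which
is the compatibility condition (C)(h) of \cite{PSW}. For $p=7$ this condition
takes the usual integral form and enters the norm. By Lemma \ref{trace}, $X$ is
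exactly the trace space of $\EE$, so no solution is excluded.

\begin{thm}\label{LWP}
For each sufficiently small $z_0\in\cSM$ there is a solution $z\in\EE$ with
$z[0]=z_0$ and $|z|_\EE\le C|z_0|$. Every solution of the same regularity on an
interval $(0,t_1)\subset J$ with initial state $z_0$ coincides with $z$ there.
\end{thm}

\begin{proof}
Let $\bar z={\rm ext}\,z_0$. Since $\Phi\in C^1$, the map
$\mathcal T\zeta=\zeta-L^{-1}\Phi(\bar z+\zeta)$ has Lipschitz constant $1/2$ on
a fixed small ball of $\Ez$, and $|\mathcal T0|_\EE\le C|z_0|$. Its fixed point
$\zeta$ gives the solution $z=\bar z+\zeta$.

A second solution is the restriction of $z+\eta$ for some $\eta\in\Ez$, which we
extend by zero to $t<0$. Suppose $\eta=0$ up to some time $t_0\in[0,t_1)$. Then
$\eta_\tau=\eta-\eta(\cdot-\tau)$ equals $\eta$ up to time $t_0+\tau$, and
$\eta_\tau\to0$ in $\Ez$ as $\tau\to0+$. For small $\tau$ the iterates
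$\mathcal T^n(\zeta+\eta_\tau)$ therefore converge to $\zeta$. By causality they
all equal $\zeta+\eta$ up to time $t_0+\tau$. So $\eta$ vanishes beyond $t_0$,
and hence on $(0,t_1)$.
\end{proof}

As $r>1/p$, solutions on adjacent intervals with the same state at the common
endpoint form a solution on the union. A solution can thus be continued as long
as its state is small.

\section{Stability of Flat Equilibria}

\subsection{The Eigenvalue Problem}
We call $\lambda\in\mathbb C$ an {\em eigenvalue}, with eigenvector
$\zeta=(v,h)\ne0$, if $e^{\lambda t}\zeta$ lies in the complexification of $\EE$
and $L(e^{\lambda t}\zeta)=0$. Equivalently, \eqref{LY} holds and
\begin{equation}\label{evweak}
\lambda\Big(\int_\Omega mv\eta-\int_G\jump{\varrho_*\eta}h\Big)
+\int_\Omega\kappa\nabla v\cdot\nabla\eta=0
\quad\text{for all admissible }\eta .
\end{equation}

\begin{thm}\label{linear}
All eigenvalues are real. There is a positive eigenvalue if and only if
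{\rm (S)} fails. Its eigenvectors satisfy $\sM'\zeta=0$ and $\sQ(\zeta)<0$.
\end{thm}

\begin{proof}
Taking $\eta\in\KK$ and $\eta=\bar v$ in \eqref{evweak}, we get
\begin{equation}\label{evid}
\lambda\,\sM'\zeta=0,\qquad
\lambda\,\sQ(\zeta)+\int_\Omega\kappa|\nabla v|^2=0 .
\end{equation}
If $\lambda\ne0$, then $\sM'\zeta=0$, and $\nabla v\ne0$ by Lemma \ref{nondeg}.
So $\lambda$ is real and $\lambda\sQ(\zeta)<0$. Under (S), Theorem \ref{taylor}
gives $\lambda<0$.

Suppose (S) fails. If $\mu_1<\mu_*$, let $\mu=\mu_1$. Otherwise $\delta<0$ by
(ND), and we let $\mu=0$. Let $h\in W^4_p(G)$ be a real eigenfunction of
$-\Delta_N$ for $\mu$. For $\lambda>0$, equip the admissible functions in
$H^1_2(I_1\cup I_2)$ with the inner product
$${\sf a}_\lambda(\phi,\eta)=\int\Big(m\phi\eta
+\frac\kappa\lambda(\phi'\eta'+\mu\phi\eta)\Big)dy,$$
and let $\phi_\lambda$ represent the functional
$\eta\mapsto\jump{\varrho_*\eta}$. Then $\phi_\lambda\in C^2(\bar I_j)$, and
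$v=\phi_\lambda(y)h(x)$ satisfies \eqref{evweak}. Condition \eqref{LY} becomes
$F(\lambda)=\gamma\jump{\varrho_*}-\sigma\mu$, where
$$F(\lambda):=\jump{\varrho_*\phi_\lambda}
={\sf a}_\lambda(\phi_\lambda,\phi_\lambda)
=\sup_{\eta\ne0}\frac{\jump{\varrho_*\eta}^2}{{\sf a}_\lambda(\eta,\eta)} .$$
The function $F$ is continuous and nondecreasing. It tends to $\infty$ with
$\lambda$, because $\eta\mapsto\jump{\varrho_*\eta}$ is unbounded in the
$L_2$-norm. As $\lambda\to0$, $F$ stays bounded, so
$\int(|\phi_\lambda'|^2+\mu\phi_\lambda^2)\,dy\to0$. If $\mu=\mu_1$, this gives
$F(0+)=0$. If $\mu=0$, it gives $\phi_\lambda\to\alpha$ in $H^1_2$, since
$\int m(\phi_\lambda-\alpha)a\,dy=0$ for $a\in\KK$. Then
$F(0+)=\gamma\jump{\varrho_*}+\delta$. In both cases
$F(0+)<\gamma\jump{\varrho_*}-\sigma\mu$, and the intermediate value theorem
provides a positive eigenvalue.
\end{proof}

Multiplying $v$ by $\varrho_*/{\sf p}(\varrho_*)$ turns our eigenvalue problem
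into that of the operators $-L_i$, $-L_{ii}$ of \cite{PSW}. In the terminology
used there, normal stability requires the nonzero spectrum to lie in the open
left half-plane. Normal hyperbolicity requires it to avoid the imaginary axis
and to meet the right half-plane. In either case the spectrum consists of
eigenvalues, since the domains are compactly embedded. By Theorem \ref{linear},
{\em a normally stable equilibrium satisfies {\rm (S)}, and a normally
hyperbolic one violates it.}

\subsection{A Lyapunov Function}
The next lemma is an inequality of Ehrling type. It converts dissipation into
control of the norm of $X$.

\begin{lem}\label{ehrling}
For every $\ve>0$ there is $C_\ve$ such that all $\zeta=(v,h)\in\EE$ satisfy
$$|\zeta[1]|\le\ve|\zeta|_\EE+C_\ve\Big(|L\zeta|_\FF
+\sup_{t\in J}|\sM'\zeta(t)|+|\nabla v|_{L_2(J\times\Omega)}\Big).$$
\end{lem}

\begin{proof}
Otherwise there are $\zeta_n=(v_n,h_n)$ with $|\zeta_n|_\EE=1$ and
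$|\zeta_n[1]|\ge\ve$ for which the bracket tends to $0$. As $\EE$ is reflexive,
we may assume that $\zeta_n$ converges weakly. At almost every time the limit
satisfies the hypotheses of Lemma \ref{nondeg}, so it is zero. By compact
embedding, $v_n\to0$ in $L_p(J\times\Omega)$ and $h_n\to0$ in
$W^{1-1/p}_p(J\times G)\hookrightarrow\FF_2$. Fix a smooth function
$\vartheta(t)$ which equals $0$ near $t=0$ and $1$ near $t=1$. Then
$\vartheta\zeta_n\in\Ez$ and
$$L(\vartheta\zeta_n)=\vartheta L\zeta_n
+\vartheta'\big(mv_n,\,0,\,\Pi(\varrho_*h_n)\big)\to0\quad\text{in }\FF .$$
Theorem \ref{MR} gives $\vartheta\zeta_n\to0$ in $\EE$. So $\zeta_n[1]\to0$, a
contradiction.
\end{proof}

We identify a flat equilibrium $(a,b)$ with its state $(a,b,0)$.

\begin{lem}\label{lyap}
There are $c_*>0$ and $C_1\ge1$ such that
$$\sV(z_0)=|z_0-e(z_0)|^2+c_*\big(\sE(z_0)-\sE(e(z_0))\big)$$
has the following properties. For all sufficiently small $z_0\in\cSM$, with
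solution $z$,
\begin{equation}\label{V}
|\sV(z_0)|\le C_1|z_0-e(z_0)|^2,\qquad
\sV(z[1])\le\sV(z_0)-\tfrac12|z_0-e(z_0)|^2 .
\end{equation}
\end{lem}

\begin{proof}
By conservation of mass, $e=e(z[t])$ does not depend on $t$. Put $\zeta=z-e$.
Both $z$ and $e$ are $O(|z_0|)$ in $\EE$, and they have the same images under
the $C^1$-maps $\Phi$ and $\sM$. Hence
$$|L\zeta|_\FF+\sup_{t\in J}|\sM'\zeta(t)|=o(1)|\zeta|_\EE
\qquad\text{as }|z_0|\to0 .$$
So \eqref{apriori} gives $|\zeta|_\EE\le C_0|z_0-e|$ for small $z_0$. We apply
Lemma \ref{ehrling} with $\ve=1/(4C_0)$. For small $z_0$ this yields
$$|z[1]-e|\le\tfrac12|z_0-e|+C_\ve|\nabla v|_{L_2(J\times\Omega)} .$$
By \eqref{diss},
$|\nabla v|^2_{L_2(J\times\Omega)}\le C(\sE(z_0)-\sE(z[1]))$. Squaring, we find
$c_*$ with
$$|z[1]-e|^2\le\tfrac12|z_0-e|^2+c_*\big(\sE(z_0)-\sE(z[1])\big).$$
This is the second inequality in \eqref{V}. The first follows from
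\eqref{expand}.
\end{proof}

\subsection{Nonlinear Stability and Instability}

\begin{thm}\label{main}
Let $p>d+2$, and let $e_*=0$ be a flat equilibrium, in case {\bf (i)} or
{\bf (ii)}, which satisfies {\rm (ND)}. There are $\ve_0,\beta,C>0$ such that
the following holds for the solutions $z$ with initial states $z_0\in\cSM$.
\begin{itemize}
\item[{\bf (a)}] If $|z[t]|\le\ve_0$ as long as $z$ exists, then $z$ is global
and converges to the flat equilibrium $e_\infty=e(z_0)$, with
$$|z[t]-e_\infty|\le Ce^{-\beta t}|z_0-e_\infty|,\qquad t\ge0 .$$
\item[{\bf (b)}] If {\rm (S)} holds, in particular if $e_*$ is normally stable,
then $e_*$ is stable. More precisely, $|z_0|\le\ve_0/C$ implies
$|z[t]|\le C|z_0|$ for all $t\ge0$, and {\bf (a)} applies.
\item[{\bf (c)}] If {\rm (S)} fails, in particular if $e_*$ is normally
hyperbolic, then $e_*$ is unstable. There are arbitrarily small $z_0$ such that
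$|z[t]|>\ve_0$ for some $t$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $\ve_0$ so small that Theorem \ref{LWP} and Lemma \ref{lyap} apply to
states of norm at most $\ve_0$. Put $d_n=|z[n]-e_\infty|$ and
$\sV_n=\sV(z[n])$. If $|z[n]|\le\ve_0$, then $z$ exists up to time $n+1$. Lemma
\ref{lyap} and its proof give
\begin{equation}\label{iter}
|\sV_n|\le C_1d_n^2,\qquad\sV_{n+1}\le\sV_n-\tfrac12d_n^2,\qquad
\sup_{n\le t\le n+1}|z[t]-e_\infty|\le Cd_n .
\end{equation}

{\bf (a)} Here \eqref{iter} holds for all $n$. The sequence $\sV_n$ is bounded,
so $\sum d_n^2<\infty$. Thus $\sV_n$ decreases to $0$, and in particular
$\sV_n\ge0$. Since $\sV_{n+1}\le q\sV_n$ with $q=1-1/(2C_1)$, we obtain
$$\tfrac12d_n^2\le\sV_n-\sV_{n+1}\le\sV_n\le q^nC_1d_0^2 .$$
This proves {\bf (a)}. As $\sE$ is nonincreasing, such a solution also satisfies
\begin{equation}\label{above}
\sE(z_0)\ge\sE(e(z_0)).
\end{equation}

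{\bf (b)} By Theorem \ref{taylor} we may decrease $\ve_0$ so that
$\sV_n\ge\frac12d_n^2$ whenever $|z[n]|\le\ve_0$. If $z[0],\dots,z[n]$ have norm
at most $\ve_0$, then $d_n^2\le2\sV_n\le2\sV_0\le2C_1d_0^2$. By \eqref{ez} and
\eqref{iter}, $|z[t]|\le C|z_0|$ on $[n,n+1]$, with $C$ independent of $n$. The
claim follows by induction.

{\bf (c)} It suffices to find arbitrarily small $z_0\in\cSM$ which violate
\eqref{above}. Let $\lambda>0$ be an eigenvalue with real eigenvector $\zeta$,
and put $\tilde\zeta(t)=\vartheta(t)e^{\lambda(t-1)}\zeta$, with $\vartheta$ as
in the proof of Lemma \ref{ehrling}. By Theorem \ref{MR}, $\Phi:\Ez\to\Fz$ is a
local diffeomorphism at $0$. So for small $\ve$ there is
$$z_\ve=\ve\tilde\zeta+o(\ve)\in\Ez\qquad\text{with}\quad
\Phi(z_\ve)=\ve L\tilde\zeta .$$
Since $L\tilde\zeta$ vanishes near $t=1$, the state $z_0=z_\ve[1]$ belongs to
$\cSM$. It is $O(\ve)$ in $X$, and its first two components are
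$\ve\zeta+o(\ve)$. As $\sM'\zeta=0$, \eqref{ez} gives $e(z_0)=o(\ve)$. By
\eqref{expand} and Theorem \ref{linear},
$$\sE(z_0)-\sE(e(z_0))=\tfrac12\ve^2\sQ(\zeta)+o(\ve^2)<0$$
for all small $\ve\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJM19} E.~Acerbi, N.~Fusco, V.~Julin, and M.~Morini,
{\em Nonlinear stability results for the modified Mullins-Sekerka and the
surface diffusion flow}. J. Differential Geom. {\bf 113}, 1--53 (2019).

\bibitem{DDHPV04} R.~Denk, G.~Dore, M.~Hieber, J.~Pr\"uss, and A.~Venni,
{\em New thoughts on old results of R.~T.~Seeley}.
Math. Ann. {\bf 328}, 545--583 (2004).

\bibitem{DHP07} R.~Denk, M.~Hieber, and J.~Pr\"uss,
{\em Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with
inhomogeneous data}. Math. Z. {\bf 257}, 193--224 (2007).

\bibitem{EsMa11} J.~Escher, B.-V.~Matioc,
{\em On the parabolicity of the Muskat problem: well-posedness, fingering, and
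stability results}. Z. Anal. Anwend. {\bf 30}, 193--218 (2011).

\bibitem{EPS03} J.~Escher, J.~Pr\"uss, and G.~Simonett,
{\em Analytic solutions for a Stefan problem with Gibbs-Thomson correction}.
J. Reine Angew. Math. {\bf 563}, 1--52 (2003).

\bibitem{GaGo21} H.~Garcke, M.~G\"o{\ss}wein,
{\em Non-linear stability of double bubbles under surface diffusion}.
arXiv:1910.01041.

\bibitem{Gr85} P.~Grisvard, {\em Elliptic Problems in Nonsmooth Domains}.
Pitman, Boston 1985.

\bibitem{GuTi10} Y.~Guo, I.~Tice,
{\em Linear Rayleigh-Taylor instability for viscous, compressible fluids}.
SIAM J. Math. Anal. {\bf 42}, 1688--1720 (2010).

\bibitem{HaGu10} M.~Had\v zi\'c, Y.~Guo,
{\em Stability in the Stefan problem with surface tension (I)}.
Comm. Partial Differential Equations {\bf 35}, 201--244 (2010).

\bibitem{LLL98} F.~Lancien, G.~Lancien, and C.~Le Merdy,
{\em A joint functional calculus for sectorial operators with commuting
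resolvents}. Proc. London Math. Soc. {\bf 77}, 387--414 (1998).

\bibitem{MaWa26} B.-V.~Matioc, C.~Walker,
{\em Linearized stability of non-isolated equilibria of quasilinear parabolic
problems in interpolation spaces}. arXiv:2603.03833.

\bibitem{NaSa12} T.~Nau, J.~Saal,
{\em $H^\infty$-calculus for cylindrical boundary value problems}.
Adv. Differential Equations {\bf 17}, 767--800 (2012).

\bibitem{PrSi16} J.~Pr\"uss, G.~Simonett,
{\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}.
Monographs in Mathematics {\bf 105}, Birkh\"auser, Basel 2016.

\bibitem{PrSi18} J.~Pr\"uss, G.~Simonett,
{\em The Verigin problem with and without phase transition}.
Interfaces Free Bound. {\bf 20}, 107--128 (2018).

\bibitem{PSW} J.~Pr\"uss, G.~Simonett, and M.~Wilke,
{\em The Rayleigh-Taylor instability for the Verigin problem with and without
phase transition}. arXiv:1801.06156.

\bibitem{PSZ09} J.~Pr\"uss, G.~Simonett, and R.~Zacher,
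{\em On convergence of solutions to equilibria for quasilinear parabolic
problems}. J. Differential Equations {\bf 246}, 3902--3931 (2009).

\bibitem{Si83} L.~Simon,
{\em Asymptotics for a class of non-linear evolution equations, with
applications to geometric problems}. Ann. of Math. {\bf 118}, 525--571 (1983).

\bibitem{Tr78} H.~Triebel,
{\em Interpolation Theory, Function Spaces, Differential Operators}.
North-Holland, Amsterdam 1978.

\bibitem{Wi13} M.~Wilke,
{\em Rayleigh-Taylor instability for the two-phase Navier-Stokes equations with
surface tension in cylindrical domains}. Habilitation thesis, Halle 2013.
arXiv:1703.05214.

\end{thebibliography}
\end{document}
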